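# On the extremal Kähler cone of projective bundles over a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a direct sum of stable bundles over a smooth curve of genus $g$. Jubert and Yin proved that a Kähler class on $\mathbb P(E)$ contains an extremal metric exactly when a weighted simplex is uniformly K-stable. Our first result removes uniformity from this criterion and shows that a single threshold separates the extremal classes from the unstable ones. The relative Yau–Tian–Donaldson conjecture, in its original form, follows for all polarizations of $\mathbb P(E)$ outside at most one ray. Our second result locates the threshold by explicit inequalities in the ranks, the degrees and the genus. In particular, if $g\le 1$, every Kähler class is extremal, whatever the rank of $E$.

## 1. Introduction

### 1.1. Background

Calabi [Cal82] asked which Kähler classes contain an extremal metric. The Yau–Tian–Donaldson (YTD) correspondence now answers this in terms of strengthened forms of K-stability [BJ25, DZ25, Tru26]. Some strengthening is necessary in general, since Liu [Liu26] found a K-polystable polarized fivefold with no extremal metric. For a given family of manifolds, one may still ask whether the original conjecture holds, and which classes are stable.

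We study both questions for the bundle of lines $Y=\mathbb P(E)$ of a holomorphic vector bundle $E$ over a compact curve $C$ of genus $g$. By Apostolov–Keller [AK19], $Y$ can only carry an extremal metric if
$$E=E_0\oplus\dots\oplus E_\ell,\qquad E_j\text{ stable of rank }d_j\text{ and slope }\mu_j. \tag{1.1}$$
Up to scale, the Kähler classes of $Y$ are then
$$\Omega_c=2\pi\big(c_1(\mathcal O_Y(1))+c[F]\big),\qquad c>\mu_{\max}:=\max_j\mu_j,$$
where $F$ is a fiber. Jubert and Yin [JY26] proved that $\Omega_c$ is extremal if and only if an explicit linear functional $\mathcal F_c$ is *uniformly* positive on the convex functions on the $\ell$-simplex $\Delta$. This condition is infinite-dimensional, and it has been decided only in special cases.

For $\ell=1$, Apostolov, Calderbank, Gauduchon and Tønnesen-Friedman [ACGT08] reduced existence to the positivity of a polynomial in one variable. For general $\ell$, the class $\Omega_c$ is extremal when $c$ is large, and may fail to be so otherwise [ACGT11]. Effective sufficient conditions for sums of line bundles appear in [DJ23].

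For $g\le1$, all classes are known to be extremal in the following cases:

- two summands [Cal82, Hwa94, Gua95, ACGT08];
- three line bundles, by Legendre [Leg19] and Jubert [Jub23], building on [ACGT11];
- rank four, by recent computer-assisted work of Jubert [Jub26].

The relative YTD conjecture for $\mathbb P(E)$ is stated as [AK19, Conjecture 2]. For a bundle (1.1), it is proved there when $\ell\le1$, when the slopes coincide, or when $c$ is large.

### 1.2. Main results and strategy of proof

If all the slopes coincide, every class contains a cscK metric by the Narasimhan–Seshadri theorem. Except in the two corollaries, we therefore assume (1.1) and
$$\delta:=\mu_{\max}-\mu_{\min}>0.$$

**Theorem A.** *There is a number $c_0\in[\mu_{\max},\infty)$ such that the following holds for every $c>\mu_{\max}$.*

1. *If $c>c_0$, then $\Omega_c$ contains an extremal Kähler metric.*
2. *If $c<c_0$, then $\mathcal F_c(f)<0$ for some rational piecewise linear convex function $f$.*
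3. *If $c=c_0$, then $\mathcal F_c$ is non-negative on continuous convex functions, and vanishes on some non-affine Lipschitz convex function.*

*In cases (2) and (3), $\Omega_c$ contains no extremal metric.*

Thus the extremal classes form a connected cone, and $\Omega_c$ is extremal if and only if $\mathcal F_c(f)>0$ for every non-affine Lipschitz convex $f$. For $c\ne c_0$, it is even enough that $\mathcal F_c\ge0$ on rational piecewise linear convex functions.

To locate $c_0$, we set
$$N=\operatorname{rk}E,\qquad a_j=c-\mu_j,\qquad A=\sum_jd_ja_j,\qquad b_j=A+2a_j,\qquad T=\sum_j\frac{d_ja_j}{b_j}.$$
We write $a_+=\max_j a_j$, $a_-=\min_j a_j$ and $b_\pm=A+2a_\pm$, and define
$$\rho(c)=\frac{4(A+g-1)\big(\sqrt{a_+}-\sqrt{a_-}\big)^2}{(1+T)\,b_+b_-}.$$

**Theorem B.** *Let $c>\mu_{\max}$.*

1. *If $\rho(c)<1$, then $c>c_0$.*
2. *If $\rho(c)\ge4$, then $c<c_0$.*
3. *Let $D=N\mu_{\max}-\deg E$. If $2(g-1)\delta\le D(D-\delta)$, then every Kähler class on $Y$ is extremal.*

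The constant $1$ is optimal (Remark 4.4). Since $D\ge\delta$, the inequality in (3) always holds for $g\le1$.

**Corollary A.** *Let $E$ be a vector bundle of any rank over a curve of genus $0$ or $1$. The following are equivalent.*

1. *Some Kähler class on $\mathbb P(E)$ is extremal.*
2. *Every Kähler class on $\mathbb P(E)$ is extremal.*
3. *$E$ is a direct sum of stable bundles.*

*In particular, every Kähler class on every projective bundle over $\mathbb P^1$ is extremal.*

Theorem B(3) also gives examples in each higher genus. For a sum of $N$ line bundles of distinct degrees we have $D-\delta\ge\binom{N-1}2$, so all classes are extremal as soon as $(N-1)(N-2)\ge4(g-1)$.

**Corollary B.** *Let $E$ be any vector bundle over a compact curve. For all polarizations $L$ of $\mathbb P(E)$, except possibly those on one ray of the Kähler cone, $2\pi c_1(L)$ is extremal if and only if $(\mathbb P(E),L)$ is relatively K-polystable. There is no exception when $g\le1$.*

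The possible exception is the ray of $\Omega_{c_0}$. We do not know whether the function in Theorem A(3) can be chosen piecewise linear. Nor do we obtain a closed formula for $c_0$ in general.

The proofs rest on a closed formula, valid in every rank, for a polynomial tensor $H_c$ such that $\mathcal F_c(f)$ is the integral of $H_c$ against the Hessian of $f$. Certifying stability by a positive tensor of this kind is an idea of Donaldson [Don02]. Polynomial tensors were used in this way in low rank in [ACGT11, Leg19, Jub23, Jub26].

Our tensor is the weighted Fubini–Study tensor plus the symmetric product of two vector fields, so the Cauchy–Schwarz inequality controls its positivity. This gives Theorem B(1) and (3), while (2) comes from test functions of one variable. For Theorem A, we show that a suitable multiple of $H_c$ is strictly increasing in $c$ wherever $1\le\rho\le4$. By Theorem B, stability can only change in this range. The passage from stability to metrics is then supplied by [JY26].

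### 1.3. Organization of the paper

- Section 2 recalls the stability condition on $\Delta$ and its geometric meaning.
- Section 3 constructs $H_c$.
- Section 4 proves the numerical criteria.
- Section 5 studies the dependence on $c$ and completes the proofs.

## 2. Review on weighted K-stability of the simplex

### 2.1. The weighted Donaldson–Futaki functional

Let $\Delta=\{x\in\mathbb R^{\ell+1}_{\ge0}:\sum_j x_j=1\}$, with the measure $dx=dx_1\cdots dx_\ell$. On the facet $\{x_j=0\}$, define $d\sigma$ by $|dx_j\wedge d\sigma|=dx$. We identify a vector $\xi\in\mathbb R^{\ell+1}$ with the affine function $\sum_j\xi_jx_j$ on $\Delta$. In particular $a=(a_j)$ is a positive affine function, called $\bar p$ in [JY26]. Set
$$p=\prod_jx_j^{d_j-1},\qquad d\nu=p\,dx.$$
For $f$ continuous on $\Delta$, define
$$\mathcal B_c(f)=2\int_{\partial\Delta}fap\,d\sigma+\int_\Delta f\Big(4(1-g)+a\sum_j\frac{2d_j(d_j-1)}{x_j}\Big)d\nu,$$
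$$\mathcal F_c(f)=\mathcal B_c(f)-\int_\Delta f\,\ell_{\rm ext}\,a\,d\nu .$$
Here $\ell_{\rm ext}$ is the unique affine function for which $\mathcal F_c$ vanishes on affine functions. This is the functional $\mathcal F^\Delta_{p\bar p,\bar w}$ of [JY26]. We also set
$$\|f\|_J=\inf_{\xi\text{ affine}}\int_\Delta\big(f+\xi-\inf_\Delta(f+\xi)\big)\,a\,d\nu,$$
which is positive unless $f$ is affine.

We call $c$ *semistable* if $\mathcal F_c(f)\ge0$ for all continuous convex $f$. We call it *uniformly stable* if $\mathcal F_c(f)\ge\varepsilon\|f\|_J$ for some $\varepsilon>0$ and all such $f$. Both sides are continuous for the uniform norm. By approximation, either condition may be tested on the convex functions smooth up to the boundary, or on the rational piecewise linear ones.

We use the following two results.

**Theorem 2.1** ([JY26, Theorem A]; see also [Jub26, Corollary A]). *The class $\Omega_c$ contains an extremal metric if and only if $c$ is uniformly stable.*

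**Theorem 2.2** ([AK19, Theorem 2]). *For a vector bundle $E$ over a compact curve, the following are equivalent: $\mathbb P(E)$ admits an extremal metric; $\mathbb P(E)$ is relatively K-polystable for some polarization; $E$ is a direct sum of stable bundles.*

### 2.2. Test configurations

The next lemma is only needed for Corollary B. It is the algebraic counterpart of the computation in [JY26, Section 6], and its proof follows [Don02, Section 4.2].

**Lemma 2.3.** *Let $g\ge1$, and let $L$ be a polarization with class proportional to $\Omega_c$. If $(Y,L)$ is relatively K-polystable, then $c$ is semistable.*

*Proof.* Since $g\ge1$ and the $E_j$ are indecomposable, the torus $\mathbb T$ acting by scalars on the $E_j$ is maximal in the reduced automorphism group of $Y$ [AK19, Section 3]. The section ring $S$ of $L$ is graded by the weights $\mathbf n=(n_0,\dots,n_\ell)$. Writing $n=\sum_j n_j$, the piece $S_{\mathbf n}$ is the space of sections over $C$ of $\bigotimes_j\mathrm{Sym}^{n_j}E_j^*$ twisted by a line bundle of degree $nc$. This bundle is projectively flat of slope $n\,a(\mathbf n/n)\ge na_-$. For large $n$, Riemann–Roch gives
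$$\dim S_{\mathbf n}=\big(n\,a(\mathbf n/n)+1-g\big)\prod_j\binom{n_j+d_j-1}{d_j-1}.$$
Let $\phi$ be continuous and polynomial on the cells of a rational subdivision of $\Delta$. For $n$ large and divisible, the Euler–Maclaurin formula yields
$$\sum_{\mathbf n}\phi(\mathbf n/n)\dim S_{\mathbf n}=\frac{n^N}{\prod_j(d_j-1)!}\Big(\int_\Delta\phi\,a\,d\nu+\frac{\mathcal B_c(\phi)}{4n}+o(n^{-1})\Big). \tag{2.1}$$

Now let $f$ be convex and rational piecewise linear. After scaling, it is a maximum of linear forms with integer coefficients. The algebra $\bigoplus_{\mathbf n}t^{f(\mathbf n)}\mathbb C[t]S_{\mathbf n}$ is the part of $S[t^{\pm1}]$ whose degrees lie in a rational polyhedral cone, so it is finitely generated and normal. It defines a $\mathbb T$-equivariant test configuration with weight $-f(\mathbf n)$ on $S_{\mathbf n}$.

By (2.1), its relative Donaldson–Futaki invariant is a positive multiple of $\mathcal B_c(f-\Pi f)$, where $\Pi$ is the orthogonal projection of $L^2(a\,d\nu)$ onto affine functions. Since $\mathcal B_c(f-\Pi f)=\mathcal F_c(f)$, we get $\mathcal F_c(f)\ge0$. ∎

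## 3. A Hessian formula for the Donaldson–Futaki functional

### 3.1. Integration by parts on the simplex

For affine functions $\xi,\eta$, let $\xi*\eta$ be the affine function with vertex values $\xi_j\eta_j$, and let $\operatorname{tr}\xi=\sum_jd_j\xi_j$. The pointwise product is written $\xi\eta$. We define
$$W(\xi,\eta)=\xi*\eta-\xi\eta,\qquad W(\xi)=W(\xi,\xi).$$
At $x\in\Delta$, this is the covariance of $\xi$ and $\eta$ for the probability vector $x$. It vanishes if $\xi$ is constant. So $W$ is a non-negative symmetric form on the cotangent spaces of $\Delta$, positive definite in the interior. Up to a factor $2$, it is the inverse Hessian of the Fubini–Study symplectic potential.

Let $V_\xi=W(\xi,\cdot)$ be the vector field with $V_\xi x_j=x_j(\xi_j-\xi)$. It is tangent to every facet. Let $R=x-\bar x$ be the radial vector field centered at the point $\bar x=(d_j/N)_j$. With $\operatorname{div}_\nu X=p^{-1}\operatorname{div}(pX)$, direct computation gives
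$$\operatorname{div}_\nu V_\xi=\operatorname{tr}\xi-N\xi,\qquad \operatorname{div}_\nu(NR)=N(N-1)-\sum_j\frac{d_j(d_j-1)}{x_j}. \tag{3.1}$$
Hence, for $\zeta$ affine and $f$ smooth,
$$\int_\Delta\zeta\,V_\xi f\,d\nu=\int_\Delta f\big((N+1)\zeta\xi-(\operatorname{tr}\xi)\zeta-\zeta*\xi\big)d\nu. \tag{3.2}$$

**Lemma 3.1.** *For $f$ Lipschitz on $\Delta$,*
$$\tfrac12\mathcal B_c(f)=\int_\Delta\Big(Na\,Rf+\big(N^2a-A+2(1-g)\big)f\Big)d\nu. \tag{3.3}$$
*For $f$ smooth and $\zeta,\xi,\eta$ affine,*
$$\int_\Delta\zeta\,\langle W,\operatorname{Hess}f\rangle\,d\nu=\int_\Delta\big(N\zeta\,Rf-(N\zeta-\operatorname{tr}\zeta)f\big)d\nu, \tag{3.4}$$
$$\int_\Delta\operatorname{Hess}f(V_\xi,V_\eta)\,d\nu=\int_\Delta f\,Q_{\xi,\eta}\,d\nu, \tag{3.5}$$
*where*
$$Q_{\xi,\eta}=(N+1)\big((N+2)\xi\eta-(\operatorname{tr}\eta)\xi-(\operatorname{tr}\xi)\eta-2\,\xi*\eta\big)+\operatorname{tr}\xi\operatorname{tr}\eta+\operatorname{tr}(\xi*\eta).$$

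*Proof.* For (3.3), apply the divergence theorem to $fap\,NR$, as in [Don02, ZZ08]. On $\{x_j=0\}$ we have $NRx_j=-d_j$, and $p$ vanishes there unless $d_j=1$. The boundary term is therefore $\int_{\partial\Delta}fap\,d\sigma$. The interior term is computed from (3.1) and $NRa=Na-A$.

The vector field $W(df,\cdot)=\sum_{i=1}^\ell(\partial_if)V_{x_i}$ is tangent to the facets. By (3.1), its $\nu$-divergence is $\langle W,\operatorname{Hess}f\rangle-NRf$. Integrating against $\zeta$ and using (3.2) gives (3.4).

Finally,
$$V_\xi V_\eta x_j=x_j\big((\xi_j-\xi)(\eta_j-\eta)-W(\xi,\eta)\big)=(V_{\xi*\eta}-\xi V_\eta-\eta V_\xi)x_j.$$
Therefore
$$\operatorname{Hess}f(V_\xi,V_\eta)=V_\xi V_\eta f+\xi V_\eta f+\eta V_\xi f-V_{\xi*\eta}f.$$
By (3.1), the left side of (3.5) equals
$$\int_\Delta\Big(\big((N+1)\xi-\operatorname{tr}\xi\big)V_\eta f+\eta V_\xi f-V_{\xi*\eta}f\Big)d\nu.$$
Applying (3.2) to each term gives (3.5). ∎

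### 3.2. The tensor $H_c$

Let $m$ be the affine function with vertex values $m_j=1/b_j$. We define a quadratic form on the cotangent spaces of $\Delta$ by
$$H_c(\xi)=a\,W(\xi)+k\,W(\xi,a)\,W(\xi,m),\qquad k=\frac{2(A+g-1)}{1+T}.$$
We have $k>0$. This is clear for $g\ge1$. For $g=0$ the slopes are integers, so $A>\delta\ge1$.

**Proposition 3.2.** *For every smooth $f$ on $\Delta$,*
$$\mathcal F_c(f)=2\int_\Delta\langle H_c,\operatorname{Hess}f\rangle\,d\nu.$$

*Proof.* By (3.3), and (3.4) with $\zeta=a$,
$$\tfrac12\mathcal B_c(f)=\int_\Delta a\langle W,\operatorname{Hess}f\rangle\,d\nu+\int_\Delta f\big(N(N+1)a-2(A+g-1)\big)d\nu.$$
The function $m$ is chosen so that $Am+2\,a*m=1$. Taking traces gives $A\operatorname{tr}m+2T=N$. Hence
$$Q_{a,m}=(N+1)\,a\,\big((N+2)m-\operatorname{tr}m\big)-(1+T).$$
Since $k(1+T)=2(A+g-1)$, formula (3.5) gives
$$\tfrac12\mathcal B_c(f)-\int_\Delta\langle H_c,\operatorname{Hess}f\rangle\,d\nu=\int_\Delta f\,\zeta\,a\,d\nu$$
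with $\zeta=N(N+1)-k(N+1)\big((N+2)m-\operatorname{tr}m\big)$, which is affine. The Hessian term vanishes on affine functions, so $2\zeta=\ell_{\rm ext}$. ∎

### 3.3. The stability threshold

Define
$$\lambda(c)=\inf_f\ \frac{\int_\Delta\langle H_c,\operatorname{Hess}f\rangle\,d\nu}{\int_\Delta\langle W,\operatorname{Hess}f\rangle\,d\nu},$$
where $f$ runs over the non-affine smooth convex functions on $\Delta$. Since $\operatorname{Hess}f\ge0$, pointwise inequalities between quadratic forms pass to these integrals.

The form $H_c-aW$ is a linear combination of the forms $\xi\mapsto W(\xi,x_i)W(\xi,x_j)$, with coefficients smooth in $c$. By Cauchy–Schwarz, each of these lies between $-W$ and $W$. So $\lambda$ is finite and continuous. Moreover, with a dot denoting $d/dc$,
$$-K\epsilon^2W\le H_{c+\epsilon}-H_c-\epsilon\dot H_c\le K\epsilon^2W \tag{3.6}$$
for some $K=K(c)$ and all small $\epsilon$.

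**Lemma 3.3.** *The parameter $c$ is semistable if and only if $\lambda(c)\ge0$. It is uniformly stable if and only if $\lambda(c)>0$.*

*Proof.* The first assertion is immediate from Proposition 3.2.

Let $f$ be smooth and convex. Subtracting an affine function, we may assume $f\ge f(\bar x)=0$. Then $Rf\ge f$, and (3.4) with $\zeta=1$ gives
$$\int_\Delta\langle W,\operatorname{Hess}f\rangle\,d\nu=N\int_\Delta Rf\,d\nu\ge N\int_\Delta f\,d\nu\ge\frac N{a_+}\|f\|_J.$$
So $\lambda(c)>0$ implies uniform stability.

Conversely, Proposition 3.2 and (3.5) give
$$a_-\int_\Delta\langle W,\operatorname{Hess}f\rangle\,d\nu\le\tfrac12\mathcal F_c(f)-k\int_\Delta f\,Q_{a,m}\,d\nu.$$
By (3.5), the last integral is unchanged when an affine function is added to $f$. Its absolute value is thus at most $a_-^{-1}\sup_\Delta|Q_{a,m}|\,\|f\|_J$. If $c$ is uniformly stable, the right side is at most a fixed multiple of $\mathcal F_c(f)$, so $\lambda(c)>0$. ∎

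## 4. Numerical criteria for stability

### 4.1. A variance inequality

Put $u_j=\sqrt{a_j}$, $u_\pm=\sqrt{a_\pm}$, $\tau=u_++u_-$ and
$$r=\frac1{b_-}-\frac1{b_+}=\frac{2\delta}{b_+b_-}.$$
Define affine functions $y,z,\psi$ by their vertex values
$$y_j=\frac{a_j-a_-}{\delta},\qquad z_j=\frac{b_+}{b_j}\,y_j,\qquad\psi_j=z_j(1-z_j).$$
Since $\delta=\tau(u_+-u_-)$ and $\rho=2k(u_+-u_-)^2/(b_+b_-)$, we have
$$a=a_-+\delta y,\qquad m=\frac1{b_-}-rz,\qquad k\delta r=\rho\tau^2. \tag{4.1}$$

**Lemma 4.1.** *Let $\phi$ be one of $y$, $z$ and $y-\frac23\psi$. Then $\tau^2W(\phi)\le a$ on $\Delta$.*

*Proof.* It suffices to show that for every $j$,
$$u_--u_j\le\tau\phi_j\le u_-+u_j. \tag{4.2}$$
Indeed, a variance is at most the mean square distance to any constant, so (4.2) gives
$$\tau^2W(\phi)\le\sum_jx_j(\tau\phi_j-u_-)^2\le\sum_jx_ju_j^2=a.$$

If $a_j=a_+$, then $\phi_j=1$ in all three cases and (4.2) holds. Assume $a_j<a_+$, so that $A\ge u_+^2+u_j^2$. Then
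$$(u_+-u_-)b_j-(u_j-u_-)b_+=(u_+-u_j)\big(A-2u_+u_j+2u_-(u_++u_j)\big)\ge0.$$
Consequently
$$0\le\tau y_j\le\tau z_j=(u_j+u_-)\,\frac{(u_j-u_-)b_+}{(u_+-u_-)b_j}\le u_j+u_-.$$
This proves (4.2) for $y$ and $z$. It also gives $0\le z_j\le1$, hence $0\le\psi_j\le z_j$, and hence the upper bound in (4.2) for $y-\frac23\psi$.

For the lower bound, put $s=u_j/u_+$. The ratio $b_+/b_j$ decreases with $A$, so
$$\frac{b_+}{b_j}\le\frac{3+s^2}{1+3s^2}\le\frac{3(1+s)}{4s}.$$
The second inequality amounts to $3(1-3s+3s^2)+5s^3\ge0$, which holds for $s>0$. Therefore
$$\tfrac23\psi_j\le\tfrac23z_j\le y_j\,\frac{u_j+u_+}{2u_j}\le y_j\,\frac{u_j+u_+}{u_j+u_-}=y_j+\frac{u_j-u_-}\tau.$$
This is the required bound. ∎

### 4.2. A sufficient condition

**Proposition 4.2.** *We have $H_c\ge(1-\rho(c))\,aW$. In particular, $\rho(c)<1$ implies $\lambda(c)>0$.*

*Proof.* By (4.1),
$$H_c(\xi)=aW(\xi)-\rho\tau^2\,W(\xi,y)W(\xi,z). \tag{4.3}$$
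By Cauchy–Schwarz and Lemma 4.1, $\tau^2|W(\xi,y)W(\xi,z)|\le aW(\xi)$. ∎

We record two upper bounds for $\rho$. Since $T\ge A/b_+$, we have $(1+T)b_+\ge2(A+a_+)$. Also $(u_+-u_-)^2\le\delta<a_+\le A<b_-$. It follows that
$$\rho(c)\le\frac{A+g-1}{b_-}\qquad\text{and}\qquad\rho(c)<\frac{2(A+g-1)\,\delta}{A(A+\delta)}. \tag{4.4}$$

### 4.3. A necessary condition

**Proposition 4.3.** *If $\lambda(c)\ge0$, then $\rho(c)<4$.*

*Proof.* Fix $j$ and let $e_j$ be the corresponding vertex. Write $x=se_j+(1-s)x'$, with $s=x_j$ and $x'$ in the opposite facet. Up to a constant, $d\nu$ is the product of $s^{d_j-1}(1-s)^{N-d_j-1}ds$ and a Dirichlet probability measure in $x'$. Denote expectation in $x'$ by $\mathbb E$. We have $\mathbb E[x'_i]=d_i/(N-d_j)$ for $i\ne j$. Set
$$\alpha_j=\mathbb E[a(x')]=\frac{A-d_ja_j}{N-d_j},\qquad\Gamma_j=\mathbb E\big[(a_j-a(x'))(m(x')-m_j)\big].$$
Since $W(x_j,\xi)=s(1-s)(\xi_j-\xi(x'))$, we find
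$$\mathbb E[H_c(x_j)]=s(1-s)\big(sa_j+(1-s)\alpha_j-ks(1-s)\Gamma_j\big).$$
Apply Proposition 3.2 to $f=\varphi(x_j)$, with $\varphi''\ge0$ arbitrary. It shows that this expression is non-negative for all $s\in(0,1)$. Hence
$$k\Gamma_j\le\min_{0<s<1}\Big(\frac{a_j}{1-s}+\frac{\alpha_j}s\Big)=(u_j+\sqrt{\alpha_j})^2. \tag{4.5}$$
Let $\bar u=\sqrt{A/N}$, so that $u_-<\bar u<u_+$.

First choose $j$ with $a_j=a_-$. Then $m_j-m(x')\ge2(a(x')-a_-)/(b_+b_-)$, and so $\Gamma_j\ge2(\alpha_j-a_-)^2/(b_+b_-)$. As $\alpha_j\ge\bar u^2$, (4.5) yields
$$2k(\bar u-u_-)^2\le b_+b_-. \tag{4.6}$$

Next choose $j$ with $a_j=a_+$. Jensen's inequality gives $m(x')\ge(A+2a(x'))^{-1}$. By Cauchy–Schwarz,
$$\Gamma_j\ge\frac2{b_+}\,\mathbb E\Big[\frac{(a_+-a(x'))^2}{A+2a(x')}\Big]\ge\frac{2(a_+-\alpha_j)^2}{b_+(A+2\alpha_j)}.$$
So (4.5) gives $2k(u_+-\sqrt{\alpha_j})^2\le b_+(A+2\alpha_j)$. Now
$$\bar u^2-\alpha_j=\frac{d_j}{N-d_j}(u_+^2-\bar u^2)\ge\frac{u_+^2-\bar u^2}N,\qquad\bar u+\sqrt{\alpha_j}\le u_++\bar u.$$
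Thus $u_+-\sqrt{\alpha_j}\ge(1+\frac1N)(u_+-\bar u)$. On the other hand, $A+2\alpha_j\le(1+\frac2N)A<(1+\frac1N)^2b_-$. We obtain
$$2k(u_+-\bar u)^2<b_+b_-. \tag{4.7}$$
Adding the square roots of (4.6) and (4.7) gives $2k(u_+-u_-)^2<4b_+b_-$, that is, $\rho<4$. ∎

**Remark 4.4.** Suppose the slopes take only two values. Then $y=z$, and (4.3) gives
$$H_c(y)=y(1-y)\big(a_-(1-y)+a_+y-\rho\tau^2y(1-y)\big).$$
The last factor is positive on $(0,1)$ exactly when $\rho<1$. Testing with convex functions of $y$ shows that $\lambda(c)>0$ if and only if $\rho(c)<1$. This recovers the criterion of [ACGT08] over a curve.

## 5. Variation of the Kähler class

### 5.1. A monotonicity inequality

**Lemma 5.1.** *If $1\le\rho(c)\le4$, there is $\theta\in\mathbb R$ such that $\dot H_c+\theta H_c\ge W$ on $\Delta$.*

*Proof.* We have $\dot a=1$, $\dot A=N$ and $\dot m=-(N+2)\,m*m$. Choose
$$\theta=(N+2)\Big(\frac1{b_+}+\frac1{b_-}\Big)-\frac{\dot k}k.$$
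By (4.1),
$$\Big(\frac1{b_+}+\frac1{b_-}\Big)m_j-m_j^2=\Big(\frac1{b_-}-m_j\Big)\Big(m_j-\frac1{b_+}\Big)+\frac1{b_+b_-}=r^2\psi_j+\frac1{b_+b_-}.$$
Since $W$ vanishes on constants, it follows that
$$(\dot H_c+\theta H_c)(\xi)=(1+\theta a)W(\xi)+(N+2)\,r\rho\tau^2\,W(\xi,y)W(\xi,\psi).$$
The inequality $4st\ge-(s-t)^2$, Cauchy–Schwarz and Lemma 4.1 give
$$\tau^2\,W(\xi,y)W(\xi,\psi)\ge-\tfrac38\tau^2\,W\big(\xi,y-\tfrac23\psi\big)^2\ge-\tfrac38\,aW(\xi).$$
It is therefore enough to prove that
$$\theta\ge\tfrac38(N+2)\,r\rho. \tag{5.1}$$

Put $\bar a=A/N$. Since $\sum_jd_j(\bar a-a_j)=0$,
$$\dot T=N\sum_jd_j\frac{\bar a-a_j}{b_j^2}=N\sum_jd_j(\bar a-a_j)\Big(\frac1{(A+2a_j)^2}-\frac1{(A+2\bar a)^2}\Big)\ge0.$$
Together with the first bound in (4.4), this gives
$$\frac{\dot k}k=\frac N{A+g-1}-\frac{\dot T}{1+T}\le\frac{N+2}{\rho\,b_-}.$$
Let $q=b_+/b_-$. Then $r=(q-1)/b_+$, and $1\le q\le3$ because $a_+\le A$. So (5.1) follows from
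$$1+q-\frac q\rho-\frac38(q-1)\rho\ge0.$$
The left side is affine in $q$. At $q=1$ it equals $2-1/\rho$. At $q=3$ it equals
$$\frac14+\frac{3(\rho-1)(4-\rho)}{4\rho}.$$
Both values are positive for $1\le\rho\le4$. ∎

**Proposition 5.2.** *There is $c_0\in[\mu_{\max},\infty)$ such that $\lambda(c)$ has the sign of $c-c_0$ for all $c>\mu_{\max}$.*

*Proof.* Suppose $\lambda(c)=0$. Propositions 4.2 and 4.3 give $1\le\rho(c)<4$. Let $\theta$ be as in Lemma 5.1, and write
$$H_c+\epsilon\dot H_c=(1-\epsilon\theta)H_c+\epsilon(\dot H_c+\theta H_c).$$
By (3.6), for small $\epsilon>0$,
$$H_{c+\epsilon}\ge(1-\epsilon\theta)H_c+\tfrac\epsilon2W,\qquad H_{c-\epsilon}\le(1+\epsilon\theta)H_c-\tfrac\epsilon2W.$$
Hence $\lambda(c+\epsilon)\ge\epsilon/2$ and $\lambda(c-\epsilon)\le-\epsilon/2$.

Thus every zero of the continuous function $\lambda$ is isolated, and $\lambda$ passes there from negative to positive values. Two consecutive zeros cannot both have this property, so there is at most one zero.

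By (4.4), $\rho(c)\to0$ as $c\to\infty$, so $\lambda(c)>0$ for large $c$. We let $c_0$ be the zero of $\lambda$ if there is one, and $c_0=\mu_{\max}$ otherwise. ∎

### 5.2. The critical class

For toric manifolds, boundedness and Lipschitz regularity of destabilizing functions were established in [LLS21] and [LSY26]. The next statement is of the same kind. We give a direct proof, since our weight $p$ may vanish on $\partial\Delta$.

**Proposition 5.3.** *If $\lambda(c)=0$, there is a non-affine Lipschitz convex function $f$ with $\mathcal F_c(f)=0$.*

*Proof.* We place the origin at $\bar x$. By Lemma 3.3, $c$ is semistable but not uniformly stable. So there are smooth convex functions $f_n$ with
$$f_n\ge f_n(0)=0,\qquad\int_\Delta f_n\,d\nu=1,\qquad\mathcal F_c(f_n)\to0.$$
By (3.3), there is a polynomial $P$ such that, for all Lipschitz $h$,
$$\tfrac12\mathcal F_c(h)=\int_\Delta(Na\,Rh+Ph)\,d\nu. \tag{5.2}$$
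Fix $\epsilon\in(0,\frac12)$ with $2^N\epsilon\,(1+\sup_\Delta|P|)\le Na_-$. The convex functions $f_n$ are bounded in $L^1(\nu)$, so they are uniformly bounded and uniformly Lipschitz on compact subsets of the interior. Choose $M>0$ such that $f_n\le M$ and $Rf_n-f_n\le M$ on $(1-\epsilon)\Delta$ for all $n$. Define
$$\tilde f_n(x)=\min_{0<t\le1}\frac{f_n(tx)+M}t-M.$$
This function is convex, because $(s,x)\mapsto s\,(f_n(x/s)+M)$ is jointly convex on $[1,\infty)\times\Delta$.

The expression being minimized has $t$-derivative $t^{-2}\big((Rf_n-f_n)(tx)-M\big)$, and $Rf_n-f_n$ is non-decreasing along rays from $0$. So on each ray, $\tilde f_n$ equals $f_n$ as long as $Rf_n-f_n\le M$, and then continues along the tangent line. In particular $\tilde f_n\ge0$ and $R\tilde f_n-\tilde f_n\le M$. The difference $h_n=f_n-\tilde f_n$ vanishes on $(1-\epsilon)\Delta$ and is non-decreasing along rays.

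A supporting affine function of $\tilde f_n$ at an interior point is therefore at least $-M$ at $0$, and at most $M$ on $(1-\epsilon)\Delta$. This bounds its gradient. Being also continuous along each closed ray, the $\tilde f_n$ are uniformly Lipschitz on $\Delta$.

In polar coordinates $x=tx'$, with $x'\in\partial\Delta$, the radial density of $\nu$ is $\omega(t)=t^{\ell-1}p(tx')$. It is a product of $N-2$ affine functions of $t$ which are non-negative on $[0,1]$. Hence $\omega(t')\le2^{N-2}\omega(t)$ for $\frac12\le t\le t'\le1$. On each ray,
$$\int_0^1h_n\,\omega\,dt=\int_{1-\epsilon}^1\partial_th_n\Big(\int_t^1\omega\Big)dt\le2^N\epsilon\int_0^1t\,\partial_th_n\,\omega\,dt.$$
Thus $\int_\Delta h_n\,d\nu\le2^N\epsilon\int_\Delta Rh_n\,d\nu$. By (5.2) and the choice of $\epsilon$, we get $\frac12\mathcal F_c(h_n)\ge\int_\Delta h_n\,d\nu$.

Both terms of $\mathcal F_c(f_n)=\mathcal F_c(\tilde f_n)+\mathcal F_c(h_n)$ are now non-negative, so both tend to $0$. It follows that $\int_\Delta\tilde f_n\,d\nu\to1$. A subsequence of $(\tilde f_n)$ converges uniformly to a Lipschitz convex function $f$ with $\mathcal F_c(f)=0$. Since $f\ge f(0)=0$ and $\int_\Delta f\,d\nu=1$, this function is not affine. ∎

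### 5.3. Proofs of the main results

*Proof of Theorem A.* Take $c_0$ from Proposition 5.2. By Lemma 3.3 and Theorem 2.1, $\Omega_c$ is extremal exactly when $c>c_0$. If $c<c_0$, then $c$ is not semistable, and uniform approximation gives the function in (2). If $c=c_0>\mu_{\max}$, then $\lambda(c)=0$, and (3) follows from Lemma 3.3 and Proposition 5.3. ∎

*Proof of Theorem B.* Parts (1) and (2) follow from Propositions 4.2, 4.3 and 5.2. For (3), every $c>\mu_{\max}$ satisfies $A=Nc-\deg E>D\ge\delta$. Hence
$$2(g-1)\delta\le D(D-\delta)\le A(A-\delta),$$
which can be rewritten as $2(A+g-1)\delta\le A(A+\delta)$. By (4.4), $\rho(c)<1$, so $\Omega_c$ is extremal. ∎

*Proof of Corollary A.* Theorem 2.2 gives (1)⇒(3), and (2)⇒(1) is trivial. The implication (3)⇒(2) is Theorem B(3) when $\delta>0$, and the Narasimhan–Seshadri theorem when $\delta=0$. Over $\mathbb P^1$, condition (3) always holds by Grothendieck's splitting theorem. ∎

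*Proof of Corollary B.* An extremal polarized manifold is relatively K-polystable, by Stoppa–Székelyhidi [SS11]. Conversely, suppose $(\mathbb P(E),L)$ is relatively K-polystable. By Theorem 2.2, $E$ has the form (1.1). If $g\le1$ or $\delta=0$, every class is extremal.

Otherwise, let $c_1(L)$ be proportional to $\Omega_c$. Lemma 2.3 and Theorem A(2) give $c\ge c_0$. Unless $c=c_0$, Theorem A(1) provides an extremal metric. ∎
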